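# Modified wave operators for the Wave–Schrödinger system with radiation and without loss of regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginibre and Velo solved the final state problem for the three-dimensional Wave–Schrödinger system without loss of regularity in $FH^\rho$, for $1<\rho<3/2$, near $t=\infty$, and for vanishing asymptotic wave data. We solve it for arbitrarily large asymptotic wave data, for $1/2<\rho<3/2$, and on the whole half-line $t\ge0$. With nonzero wave data the upper bound $3/2$ is sharp. With zero wave data every $\rho>1/2$ is allowed.

## 1. Introduction

We study the system
$$i\partial_tu+\tfrac12\Delta u=-Au,\qquad \Box A=|u|^2\qquad\text{on }\mathbb R^{1+3}. \tag{1.1}$$
Write $D=-i\nabla$, $\omega=|D|$, $U(t)=e^{it\Delta/2}$, $\tilde u(t)=U(-t)u(t)$ and $FH^\rho=\langle x\rangle^{-\rho}L^2$. Prescribing real asymptotic data $(A_+,\dot A_+)$ for the wave field means that
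$$A=A_0+\int_t^\infty\frac{\sin((s-t)\omega)}{\omega}|u(s)|^2ds,\qquad A_0=\cos(t\omega)A_++\frac{\sin(t\omega)}\omega\dot A_+ . \tag{1.2}$$
A *solution* on $[t_0,\infty)$, $t_0\geq0$, is a function $u$ with $\tilde u\in C([t_0,\infty);FH^\rho)$ such that the field (1.2) lies in $L^\infty_{\rm loc}((t_0,\infty);L^\infty)$ and (1.1) holds for $t>t_0$.

Let $d\zeta$ be normalized surface measure on $S^2$. Given $u_+\in FH^\rho$, set
$$B[f](y)=\int_0^1(1-\lambda)\int_{S^2}|f(\lambda y+(1-\lambda)\zeta)|^2d\zeta\,d\lambda,\qquad w(t)=e^{-i(\ln t)B[\hat u_+](D)}\tilde u(t). \tag{1.3}$$
This is the phase correction of [5], rewritten with Kirchhoff's formula. The final state problem *without loss of regularity* asks for a solution with
$$w(t)\to u_+\quad\text{in }FH^\rho\quad(t\to\infty). \tag{1.4}$$

### Previous results

For nonzero wave data, Ginibre and Velo [1] constructed modified wave operators for large data, assuming that $\hat u_+$ vanishes near the unit sphere. Shimomura [7] removed this condition for small data by adding a correction to the asymptotic profile. For large data it was removed in [2], with solutions in $FH^\rho$ for $1<\rho<3/2$, and in [3], with $\rho=2$. All these results require more regularity of $\hat u_+$ than they give for the convergence. The same is true of [4], which allows unweighted wave data and obtains convergence in $L^2$ for $u_+\in FH^2$ with $\|\hat u_+\|_4$ small.

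For the Coulomb Hartree equation, Nakanishi [6] removed the loss for $\rho>1/2$. The introduction of [3] names this as the range in which one hopes to treat (1.1). To my knowledge, the only result without loss for (1.1) is [5, Proposition 1.1]. It assumes $A_+=\dot A_+=0$ and $1<\rho<3/2$, and gives solutions for large times only. The condition $\rho>1$ is essential to its method. The recent large-data results of Shen and Wu [8] concern power nonlinearities and do not cover (1.1).

### New results

Let $\mathcal D$ be the space of real pairs $(A_+,\dot A_+)$ with finite norm
$$\|A_+\|_{H^2}+\|\dot A_+\|_{H^1}+\sum_{f\in\{A_+,\partial_1A_+,\partial_2A_+,\partial_3A_+,\dot A_+\}}\big(\|f\|_1+\|\langle x\rangle\nabla f\|_1\big).$$
It contains all real Schwartz pairs. No moment condition is imposed.

**Theorem 1.** *Assume either*

* **(I)** $1/2<\rho<3/2$ *and* $(A_+,\dot A_+)\in\mathcal D$, *or*
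* **(II)** $\rho\ge3/2$ *and* $A_+=\dot A_+=0$.

*There are $k,\varepsilon>0$, depending only on $\rho$, such that the following hold.*

**(a)** *For every $u_+\in FH^\rho$ there is a solution on $[0,\infty)$ satisfying (1.4). Any solution on a half-line satisfying (1.4) coincides with it. Moreover $\|\tilde u(t)\|_{FH^\rho}\le C(1+\ln t)^k$ for $t\ge1$, $\nabla_{t,x}A\in C([0,\infty);L^2)$, and $\|\nabla_{t,x}(A-A_0)(t)\|_2\to0$ as $t\to\infty$.*

**(b)** *The functions $w\in L^\infty([1,\infty);FH^\rho)$ and $\tilde u\in C([0,1];FH^\rho)$ depend continuously on $u_+\in FH^\rho$, jointly with $(A_+,\dot A_+)\in\mathcal D$ in case (I). In particular, the modified wave operator $u_+\mapsto u(0)$ is continuous from $FH^\rho$ to itself.*

**(c)** *Every solution on a half-line with $\|\tilde u(t)\|_{FH^\rho}=O(t^\varepsilon)$ is one of the solutions in (a), for a unique $u_+$. Two such solutions with the same wave data are equal if their difference tends to $0$ in $L^2$.*

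For $1<\rho<3/2$, the boundedness of $w$ and the phase estimate [5, (2.25)] allow $k=2$ in (a). So Theorem 1 contains all three parts of [5, Proposition 1.1].

**Theorem 2.** *Let $A_+,\dot A_+\in C_c^\infty$ be real and not both zero. Let $u_+$ be a Schwartz function such that $\hat u_+$ has no zero on the unit sphere. Then for no $\rho\ge3/2$ is there a solution satisfying (1.4). The solution given by Theorem 1 satisfies*
$$\limsup_{t\to\infty}\,t^{3/2-s}\|\tilde u(t)\|_{FH^s}>0\qquad\text{for every }s>3/2 .$$

I make no claim about solvability for $\rho\le1/2$. The final remark shows that the basic bound on the phase fails at $\rho=1/2$.

From [6] and [5] we take the asymptotic profile and the use of local mass conservation to gain a power of time. There are three further ingredients.

1. The self-generated field is estimated by traces on spheres instead of Sobolev embedding. This lowers the threshold from $1$ to $1/2$.
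2. After pseudoconformal inversion, the free wave is a superposition of spherical shell potentials. It is uniformly form-bounded, so we include it in the Hamiltonian and measure frequency with the resolvent.
3. Each frequency $N$ is followed by an energy estimate only over a logarithmic time $O(\ln N)$. A power gain in a commutator absorbs the resulting losses.

## 2. Preliminaries

As in [5], put $u(t,x)=(it)^{-3/2}e^{i|x|^2/2t}\,\overline{\psi(1/t,x/t)}$ and $v_0=\overline{\hat u_+}$. **From now on $t$ denotes the inverted time.** The Fourier transform of $\tilde u(1/t)$ is $\overline{U(-t)\psi(t)}$, and (1.1)–(1.2) become
$$i\partial_t\psi+\tfrac12\Delta\psi=-W\psi,\qquad W=V+t^{-1}B[\psi],\qquad V(t,y)=t^{-2}A_0(1/t,y/t). \tag{2.1}$$
Here
$$B[\psi](t)=\int_0^1\mathcal K_\lambda\big(|\psi(\lambda t)|^2\big)\,d\lambda,$$
$$\mathcal K_\lambda n(y)=(1-\lambda)\int n(\lambda y+(1-\lambda)\zeta)\,d\zeta=\Big(\frac{\sin((1-\lambda)\omega)}\omega n\Big)(\lambda y).$$
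This is [5, (1.14)] with $\lambda=1/\nu$. For time-independent $\psi$ it agrees with (1.3). The last expression gives
$$\|\mathcal K_\lambda n\|_{\dot H^s}\le\lambda^{s-3/2}\|n\|_{\dot H^{s-1}}. \tag{2.2}$$
Condition (1.4) becomes
$$v(t):=e^{-i(\ln t)B[v_0]}U(-t)\psi(t)\to v_0\quad\text{in }H^\rho\quad(t\to0). \tag{2.3}$$

**Parameters.** Fix $a\in(1/2,1)$ and $\delta\in(0,1/10)$ with $a+9\delta\le\rho$. In case (I), require also $\rho+\delta\le2-a$, which is possible because $\rho<3/2$. Set
$$\sigma=\rho-\delta,\qquad\mu=\rho+\delta,\qquad k=\rho/\delta .$$
Fix $\gamma>0$ with $(\mu+5)\gamma\le2\delta(1-\gamma)$ and $a+6\gamma<1$. Set
$$\theta=\gamma/3,\qquad\varepsilon=\gamma/6,\qquad\kappa_0(\lambda)=\lambda^{-a}(1-\lambda)^{2a-2},\qquad\kappa(\lambda)=\lambda^{-5\gamma}\kappa_0(\lambda).$$
Then $\theta<1/4$ and $\lambda^{-2\varepsilon}\kappa\in L^1(0,1)$. Write $\Lambda(t)=1+|\ln t|$.

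Implicit constants may depend on these parameters and on upper bounds for the norms of the data and coefficients. In Sections 5 and 6 they do not depend on $T\le1$, except in Section 6.3.

Let $P_N$, $N=1,2,4,\dots$, be inhomogeneous Littlewood–Paley projections with real radial symbols. The symbol of $P_N$ is supported in $|\xi|\le2N$, and also in $|\xi|\ge N/2$ if $N\ge2$. Sums over frequencies are dyadic.

We use two standard estimates. The Strichartz inequality [10] states that, for $2/q+3/r=3/2$, $2\le r\le6$ and $t_0\in I$,
$$\|z\|_{L^q(I;L^r)}\lesssim\|z(t_0)\|_2+\|(i\partial_t+\tfrac12\Delta)z\|_{L^1(I;L^2)+L^{4/3}(I;L^{3/2})}.$$
The fractional Leibniz rule [5, Lemma 2.2] states that, for $s\ge0$ and exponents in $(1,\infty)$ with $1/r=1/r_1+1/r_2=1/r_3+1/r_4$,
$$\|\omega^s(fg)\|_r\lesssim\|\omega^sf\|_{r_1}\|g\|_{r_2}+\|f\|_{r_3}\|\omega^sg\|_{r_4}.$$

We also use the trace inequality
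$$\int|f(c+r\zeta)|^2d\zeta\lesssim r^{2a-3}\|f\|_{\dot H^a}^2\qquad(c\in\mathbb R^3,\ r>0). \tag{2.4}$$
By scaling and duality, it is equivalent to the boundedness on $L^2(S^2)$ of the kernel $|\zeta-\zeta'|^{2a-3}$. This follows from Schur's test, since $a>1/2$.

## 3. The self-generated field

Define
$$[b]_N=N^{2\delta}\|P_Nb\|_\infty+N^\mu\sup_{\|h\|_{H^\sigma}\le1}\|(P_Nb)h\|_2,\qquad\|b\|_X=\sup_N\,[b]_N .$$
The corresponding space $X$ is a Banach space embedded in $L^\infty$. Let $\|n\|_*$ be the supremum of $|\int n\phi|$ over real Schwartz functions with $\|\phi\|_{W^{2,\infty}}\le1$.

**Lemma 3.** *Let $n=\operatorname{Re}(\bar fg)$, where $\|f\|_{H^\sigma}\|g\|_{H^\sigma}\le m$ and $\|n\|_*\le\eta m$. Then*
$$\|\mathcal K_\lambda n\|_X\lesssim\kappa(\lambda)\,\eta^\gamma m.$$
*One may always take $\eta=1$.*

*Proof.* By density we may prove the multilinear bounds below for Schwartz functions. Cauchy–Schwarz and (2.4) give
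$$|\mathcal K_\lambda(fg)(y)|^2\lesssim(1-\lambda)^{2a-1}\|g\|_{H^a}^2\int|f(\lambda y+(1-\lambda)\zeta)|^2d\zeta. \tag{3.1}$$
Applying (2.4) to $f$, we get
$$\|\mathcal K_\lambda(fg)\|_\infty\lesssim\kappa_0\|f\|_{H^a}\|g\|_{H^a}. \tag{3.2}$$
We can instead put the trace on a third function. Changing variables,
$$\begin{aligned}\iint|h(y)|^2|f(\lambda y+(1-\lambda)\zeta)|^2d\zeta\,dy&=\lambda^{-3}\int|f(z)|^2\int\Big|h\Big(\frac z\lambda-\frac{1-\lambda}\lambda\zeta\Big)\Big|^2d\zeta\,dz\\&\lesssim\lambda^{-2a}(1-\lambda)^{2a-3}\|f\|_2^2\|h\|_{H^a}^2 .\end{aligned}$$
Combine this with (3.1). Since $P_N$ is convolution with a kernel bounded in $L^1$, and the $H^a$ norm is translation invariant,
$$\|(P_N\mathcal K_\lambda(fg))h\|_2\lesssim\kappa_0\|f\|_2\|g\|_{H^a}\|h\|_{H^a}.$$
For $N\ge2$, (2.2) with $s=1$ also bounds the left side by $C\kappa_0N^{-1}\|f\|_2\|g\|_{H^2}\|h\|_{H^2}$. Apply bilinear complex interpolation in $(g,h)$ with parameter $4\delta$. Since $a+8\delta\le\sigma$,
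$$\|(P_N\mathcal K_\lambda(fg))h\|_2\lesssim\kappa_0N^{-4\delta}\|f\|_2\|g\|_{H^\sigma}\|h\|_{H^\sigma}. \tag{3.3}$$

For $N\ge2$, split $f=f_<+f_>$ sharply at frequency $N/8$, and likewise $g$. Then $P_N\mathcal K_\lambda(f_<g_<)=0$, because $\mathcal K_\lambda$ contracts Fourier supports by the factor $\lambda$. Apply (3.2) and (3.3) to $f_>g$ and $g_>f_<$, using $\|f_>\|_{H^s}\lesssim N^{s-\sigma}\|f\|_{H^\sigma}$ for $s=0,a$. As $\mu=\sigma+2\delta$, this gives
$$[\mathcal K_\lambda n]_N\lesssim\kappa_0N^{-2\delta}m. \tag{3.4}$$
For $N=1$, (3.4) follows directly from (3.2).

Finally, $P_N\mathcal K_\lambda n(y)$ is $(1-\lambda)$ times an average of pairings of $n$ with translates of a Littlewood–Paley kernel at frequency $N/\lambda$. That kernel has $W^{2,\infty}$ norm $O((N/\lambda)^5)$. Hence
$$[\mathcal K_\lambda n]_N\lesssim N^{\mu+5}\lambda^{-5}\eta m.$$
Take the geometric mean of (3.4) and this bound, with weights $1-\gamma$ and $\gamma$. The resulting power of $N$ is nonpositive by the choice of $\gamma$. The last assertion holds because $\|n\|_*\le\|n\|_1\le m$. ∎

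Since $|f|^2-|g|^2=\operatorname{Re}\big(\overline{(f+g)}(f-g)\big)$, Minkowski's inequality yields
$$\|B[\psi_1](t)-B[\psi_2](t)\|_X\lesssim\int_0^1\kappa(\lambda)\|(\psi_1+\psi_2)(\lambda t)\|_{H^\rho}\|(\psi_1-\psi_2)(\lambda t)\|_{H^\rho}\,d\lambda. \tag{3.5}$$
In particular, $v_0\mapsto B[v_0]$ is Lipschitz from bounded subsets of $H^\rho$ to $X$.

Let $p=1$ in case (I). In case (II), fix an integer $p>\mu/2$. For real $N\ge1$, define the high-frequency filter
$$Q_N^0=\Big(\frac{\omega^2}{2N^2+\omega^2}\Big)^p.$$
In both cases $\rho<\mu<2p$, so Plancherel's theorem gives
$$\|f\|_{H^\rho}^2\simeq\|f\|_2^2+\sum_NN^{2\rho}\|Q_N^0f\|_2^2. \tag{3.6}$$

**Lemma 4.** *For $N\ge1$,*
$$\|[Q_N^0,b]f\|_2\lesssim N^{-\mu}\|b\|_X\|f\|_{H^\sigma}.$$
*Consequently $\|bf\|_{H^s}\lesssim\|b\|_X\|f\|_{H^s}$ for $0\le s\le\rho$.*

*Proof.* Normalize $\|b\|_X=\|f\|_{H^\sigma}=1$ and put $c_M=\min(1,(M/N)^{2p})$. Decompose
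$$[Q_N^0,b]f=\sum_M[Q_N^0,P_Mb]P_{\le4M}f+\sum_{M\ge8}[Q_N^0,P_{\le M/8}b]P_Mf .$$
In the first sum, $Q_N^0$ acts only on frequencies $O(M)$. Both terms of the commutator are therefore $O(c_MM^{-\mu})$ in $L^2$, by the definition of $X$.

In the second sum, $Q_N^0$ acts only on frequencies in $[M/4,9M/4]$. Localizing its symbol smoothly, we may replace it by convolution with a kernel $J$ satisfying $\int|z||J(z)|\,dz\lesssim c_M/M$. The summand is then bounded by
$$Cc_MM^{-1}\|\nabla P_{\le M/8}b\|_\infty\|P_Mf\|_2\lesssim c_MM^{-2\delta-\sigma}=c_MM^{-\mu}.$$
Since $\sum_Mc_MM^{-\mu}\lesssim N^{-\mu}$, the first claim follows. The second follows from (3.6) for $s=\rho$, and then by interpolation with $s=0$. ∎

## 4. The free wave

In case (I) we have $V\in C((0,\infty);H^2)$. Thus $V(t)$ acts boundedly on $L^2$ and on $H^\rho$, norm-continuously for $t>0$. The next bounds describe its behaviour as $t\to0$.

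**Lemma 5.** *In case (I), $V\in C^1((0,1];\mathcal L(H^a,H^{-a}))$, and for $0<t\le1$,*
$$\|V(t)\|_{H^a\to H^{-a}}+\|t\partial_tV(t)\|_{H^a\to H^{-a}}+t\|V(t)\|_\infty\lesssim\|(A_+,\dot A_+)\|_{\mathcal D}.$$

*Proof.* Write $f_t=t^{-3}f(\cdot/t)$. Scaling gives $V(t)=\omega^{-1}\sin\omega\,(\dot A_+)_t+t\cos\omega\,(A_+)_t$. By Kirchhoff's formula,
$$V(t,y)=\int\big[(\dot A_+)_t+t(A_+)_t+\zeta\cdot(\nabla A_+)_t\big](y+\zeta)\,d\zeta. \tag{4.1}$$
Fubini's theorem and (2.4) give
$$\iint|f_t(y+\zeta)|\,|g(y)h(y)|\,d\zeta\,dy\lesssim\|f\|_1\|g\|_{H^a}\|h\|_{H^a}.$$
This proves the first bound. If $f$ and $x\cdot\nabla f$ are in $L^1$, then $t\mapsto f_t$ is $C^1$ into $L^1$, with $t\partial_tf_t=-(3f+x\cdot\nabla f)_t$. This gives differentiability and the second bound. The third follows from the $L^1$ trace inequality:
$$\int|f_t(y+\zeta)|\,d\zeta\lesssim\|f_t\|_{W^{1,1}}\le t^{-1}\|f\|_{W^{1,1}}.\qquad∎$$

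Let $H(t)=-\frac12\Delta-V(t)$, which is self-adjoint with domain $H^2$. For large $N$, define
$$S_N(t)=(1+N^{-2}H(t))^{-1}\ \text{ in case (I)},\qquad S_N(t)=1-Q_N^0\ \text{ in case (II)},$$
and put $Q_N(t)=1-S_N(t)$. These operators commute with $H(t)$, and $S_N(t)$ maps $H^{-2}$ to $L^2$.

**Lemma 6.** *There is $N_0\ge1$ such that, for real $N\ge N_0$ and $0<t\le1$, we have $\|S_N\|_{L^2\to L^2}\le2$ and*
$$\|(Q_N-Q_N^0)f\|_2+\|t(\partial_tQ_N)f\|_2\lesssim N^{-\mu}\|f\|_{H^\sigma}, \tag{4.2}$$
$$\|[Q_N,b]f\|_2\lesssim N^{-\mu}\|b\|_X\|f\|_{H^\sigma}, \tag{4.3}$$
$$\|Q_Nf\|_2+N^{-2}\|HS_Nf\|_2\lesssim N^{-1/2}\|f\|_{H^\sigma}. \tag{4.4}$$

*Proof.* In case (II), use Lemma 4 and Plancherel's theorem.

In case (I), Lemma 5 and $a<1$ show that $H(t)$ is bounded below uniformly in $t$. This gives the $L^2$ bound. Put $S_N^0=1-Q_N^0$. Its norm from $H^{-a}$ to $H^s$ is $O(N^{a+s})$ for $s=0,a$. So $N^{-2}VS_N^0$ has norm $O(N^{2a-2})\le1/2$ on $H^{-a}$ once $N\geq N_0$. Therefore
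$$S_N=S_N^0(1-N^{-2}VS_N^0)^{-1},\qquad\|S_N\|_{H^{-a}\to H^s}\lesssim N^{a+s}\quad(s=0,a),$$
and $S_N$ is $C^1$ in $t$ in these operator norms. We have the resolvent identities
$$S_N-S_N^0=N^{-2}S_NVS_N^0,\qquad\partial_tS_N=N^{-2}S_N(\partial_tV)S_N .$$
The first shows that $S_N$ is uniformly bounded on $H^a$. The two together then bound the left side of (4.2) by $CN^{a-2}\|f\|_{H^a}$. This suffices because $\mu\le2-a$.

Estimate (4.3) follows from (4.2) and Lemma 4. Estimate (4.4) follows from (4.2), the identity $N^{-2}HS_N=Q_N$, and $\sigma>1/2$. ∎

## 5. The linear problem

Let $T\le1$, and let $b\in C((0,T];X)$ be real and bounded in $X$. Consider
$$i\partial_tz=(H(t)-t^{-1}b(t))z. \tag{5.1}$$
The potential is norm-continuous as an operator on $L^2$ and on $H^\rho$. The Dyson series therefore defines a propagator $\mathcal U(t,s)$ for $s,t\in(0,T]$. It is unitary on $L^2$ and strongly continuous on $H^\rho$.

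**Lemma 7.** *Let $I=[t_1,t_2]\subset(0,1]$ and $\ell=1+\ln(t_2/t_1)$. Let $z\in C(I;H^\rho)$ be either a solution of (5.1), with $t_2\le T$, or of the form $e^{i(\ln t)b_0}f$ with real $b_0\in X$. Then for all $s,t\in I$ and $N\ge1$,*
$$\|Q_N^0z(t)\|_2\le\|Q_N^0z(s)\|_2+CN^{-\mu}\ell\,\sup_I\|z\|_{H^\sigma}, \tag{5.2}$$
$$\|z(t)\|_{H^\rho}\lesssim\|z(s)\|_{H^\rho}+\ell^k\|z(s)\|_2. \tag{5.3}$$

*Proof.* For $N<N_0$, (5.2) is trivial. Let $N\ge N_0$ and let $z$ solve (5.1). Since $z\in C^1(I;H^{-2})$ and $S_N(t):H^{-2}\to L^2$, we may differentiate $S_Nz$. This gives
$$(i\partial_t-H+t^{-1}b)Q_Nz=i(\partial_tQ_N)z+t^{-1}[b,Q_N]z .$$
By (4.2) and (4.3), the right side is $O(t^{-1}N^{-\mu}\|z\|_{H^\sigma})$ in $L^2$. Duhamel's formula and unitarity give (5.2) with $Q_N$ in place of $Q_N^0$. Then (4.2) gives (5.2) itself. For the phase flow, use instead
$$(i\partial_t+t^{-1}b_0)Q_N^0z=t^{-1}[b_0,Q_N^0]z.$$

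Let $M=\sup_I\|z\|_{H^\rho}$. By (3.6), (5.2), interpolation and conservation of the $L^2$ norm,
$$M\lesssim\|z(s)\|_{H^\rho}+\ell\,\|z(s)\|_2^{1/k}M^{1-1/k}.$$
Young's inequality gives (5.3). ∎

For the rest of this section, assume that
$$b(t)=b_0+\beta(t),\qquad b_0\in X\text{ real},\qquad\|\beta(t)\|_X\le t^\theta. \tag{5.4}$$

**Lemma 8.** *For $t/2\le s\le t\le T$,*
$$\|\mathcal U(t,s)f-e^{i\ln(t/s)b_0}f\|_2\lesssim t^{1/4}\|f\|_{H^\rho}+t^\theta\|f\|_2 .$$

*Proof.* Put $N=N_0t^{-1/2}$ and $h(r)=e^{i\ln(r/s)b_0}f$ for $r\in[s,t]$. By (5.3), $\|h(r)\|_{H^\rho}\lesssim\|f\|_{H^\rho}$. By (4.4), $\|h-S_Nh\|_2\lesssim t^{1/4}\|f\|_{H^\rho}$. Moreover,
$$(i\partial_r-H+r^{-1}b)S_Nh=i(\partial_rS_N)h-HS_Nh+r^{-1}[b_0,S_N]h+r^{-1}\beta S_Nh .$$
By Lemma 6, the right side is $O(t^{-3/4}\|f\|_{H^\rho}+t^{\theta-1}\|f\|_2)$ in $L^2$. Duhamel's formula concludes the proof. ∎

For $v_0\in H^\rho$, put $g(t)=e^{i(\ln t)b_0}v_0$ and
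$$K(t)=t^{-\theta/\mu},\qquad\mathcal E(t)=K(t)^{-\delta/2}+\Big(\sum_{N>K(t)}N^{2\rho}\|Q_N^0v_0\|_2^2\Big)^{1/2}.$$
By (3.6), $\mathcal E\lesssim1$, and $\mathcal E(t)\to0$ as $t\to0$, uniformly for $v_0$ in a compact subset of $H^\rho$. Also $\Lambda(t)^kt^\theta\lesssim\mathcal E(t)$. Write $t_N=N^{-\mu/\theta}$, so that $N>K(t)$ exactly when $t_N<t$.

**Proposition 9.** *There is a unique solution $\psi\in C((0,T];L^2)$ of (5.1) with $\|\psi(t)-g(t)\|_2\to0$ as $t\to0$. It belongs to $C((0,T];H^\rho)$ and satisfies*
$$\|\psi(t)-g(t)\|_2\lesssim t^\theta,\qquad\|\psi(t)\|_{H^\rho}\lesssim\Lambda(t)^k, \tag{5.5}$$
$$\|\psi(t)-g(t)\|_{H^\rho}+\|e^{-i(\ln t)b_0}U(-t)\psi(t)-v_0\|_{H^\rho}\lesssim\mathcal E(t). \tag{5.6}$$

*Proof.* Uniqueness follows from unitarity.

*Step 1: construction in $L^2$.* By (5.3), $\|g(t)\|_{H^\rho}\lesssim\Lambda(t)^k$. Put $\psi^s(t)=\mathcal U(t,s)g(s)$. Summing Lemma 8 over dyadic time intervals and using unitarity gives
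$$\|\psi^s(t)-g(t)\|_2\lesssim t^\theta\qquad(s\le t\le T). \tag{5.7}$$
For $s'<s$ we thus have $\|\psi^{s'}(t)-\psi^s(t)\|_2=\|\psi^{s'}(s)-g(s)\|_2\lesssim s^\theta$. So $\psi^s$ converges as $s\to0$ to a solution $\psi$ satisfying the first bound in (5.5).

*Step 2: the estimate in $H^\rho$.* Since $g(1)=v_0$, (5.2) gives
$$\|Q_N^0g(r)\|_2\le\|Q_N^0v_0\|_2+CN^{-\mu}(\ln2N)^{k+1}\qquad(t_N\le r\le1). \tag{5.8}$$
Let $M_s=\sup_{[s,T]}\|\psi^s-g\|_{H^\rho}$, which is finite. Fix $t\in[s,T]$ and $N>K(t)$, and put $r=\max(s,t_N)$. Then
$$\|\psi^s(r)-g(r)\|_2\lesssim N^{-\mu}.$$
Indeed, the left side vanishes if $r=s$, and otherwise (5.7) applies. On $[r,t]$, interpolation gives $\|\psi^s\|_{H^\sigma}\lesssim(\ln2N)^k+M_s^{1-1/k}$. Apply (5.2) on $[r,t]$, and (5.8) at times $r$ and $t$:
$$\|Q_N^0(\psi^s-g)(t)\|_2\le2\|Q_N^0v_0\|_2+CN^{-\mu}(\ln2N)^{k+1}\big(1+M_s^{1-1/k}\big).$$
For $N\le K(t)$, use instead (5.7), whose right side is $K(t)^{-\mu}$. Summing with (3.6),
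$$\|\psi^s(t)-g(t)\|_{H^\rho}\lesssim\mathcal E(t)\big(1+M_s^{1-1/k}\big).$$
Taking the supremum in $t$ shows that $M_s\lesssim1$ uniformly in $s$. Weak lower semicontinuity now gives $\|\psi(t)-g(t)\|_{H^\rho}\lesssim\mathcal E(t)$, and hence the second bound in (5.5). Continuity in $H^\rho$ follows from $\psi(t)=\mathcal U(t,T)\psi(T)$.

*Step 3: removing the phase.* The function $(U(-t)-1)g(t)$ has $L^2$ norm $O(t^{1/4}\Lambda^k)=O(t^\theta)$. Its image under $Q_N^0$ has norm at most $2\|Q_N^0g(t)\|_2$. By (5.8) and the same summation, its $H^\rho$ norm is $O(\mathcal E(t))$.

Thus $h=U(-t)\psi(t)-g(t)$ satisfies $\|h\|_2\lesssim t^\theta$ and $\|h\|_{H^\rho}\lesssim\mathcal E(t)$. By (5.3),
$$\|e^{-i(\ln t)b_0}h\|_{H^\rho}\lesssim\mathcal E(t)+\Lambda(t)^kt^\theta\lesssim\mathcal E(t).$$
This completes the proof of (5.6). ∎

## 6. The nonlinear problem near $t=0$

Call $\psi\in C((0,T];H^\rho)$ *admissible* if $\|\psi(t)\|_{H^\rho}\lesssim t^{-\varepsilon}$ and $\psi$ solves a Schrödinger equation with some real potential in $L^\infty_{\rm loc}((0,T];L^\infty)$. By (3.5) and dominated convergence, $B[\psi]\in C((0,T];X)$ for such $\psi$.

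**Lemma 10.** *Let $\psi,\psi_1,\psi_2$ be admissible.*

(i) *There is $b_*\in X$ with $\|B[\psi](t)-b_*\|_X\lesssim t^{2\theta}$. If $|\psi(t)|^2\to|v_0|^2$ in $L^1$ for some $v_0\in H^\rho$, then $b_*=B[v_0]$.*

(ii) *If $\|\psi_1(t)-\psi_2(t)\|_2\to0$ and $\sup_t\|\psi_1(t)-\psi_2(t)\|_{H^\rho}\le d$, then*
$$\|B[\psi_1](t)-B[\psi_2](t)\|_X\lesssim d\,t^{2\theta}.$$

*Proof.* For a real Schwartz function $\phi$, local mass conservation reads
$$\int\phi\,\big(|\psi(t)|^2-|\psi(s)|^2\big)\,dy=\int_s^t\operatorname{Im}\int\bar\psi\,\nabla\phi\cdot\nabla\psi\,dy\,dr. \tag{6.1}$$
The inner integral is a pairing of $H^{1/2}$ with $H^{-1/2}$, and
$$\Big|\int\bar f\,\nabla\phi\cdot\nabla h\Big|\lesssim\|\phi\|_{W^{2,\infty}}\|f\|_{H^{1/2}}\|h\|_{H^{1/2}}.$$
To justify (6.1), differentiate $\int\phi|P_{\le M}\psi|^2$ and let $M\to\infty$. The potential term tends to zero because the potential is real and locally bounded.

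(i) Let $t/2\le s\le t$. By (6.1), Lemma 3 applies to $n=|\psi(\lambda t)|^2-|\psi(\lambda s)|^2$ with $m=C(\lambda t)^{-2\varepsilon}$ and $\eta=\lambda t$. Since $\gamma-2\varepsilon=2\theta$, integration in $\lambda$ gives
$$\|B[\psi](t)-B[\psi](s)\|_X\lesssim t^{2\theta}.$$
Dyadic summation gives the limit and the rate. If $|\psi|^2\to|v_0|^2$ in $L^1$, let $s\to0$ in (6.1). Lemma 3 then applies in the same way to $|\psi(\lambda t)|^2-|v_0|^2$, which identifies $b_*$.

(ii) Subtract the identities (6.1) for $\psi_1$ and $\psi_2$, and let $s\to0$. The boundary term vanishes, since $|\psi_1|^2-|\psi_2|^2\to0$ in $L^1$. So Lemma 3 applies to $|\psi_1(\lambda t)|^2-|\psi_2(\lambda t)|^2$ with $m=Cd(\lambda t)^{-\varepsilon}$ and $\eta=\lambda t$. Integrate in $\lambda$. ∎

### 6.1 Existence

Fix $v_0\in H^\rho$ and put $b_0=B[v_0]$. Let $Z_T$ be the complete metric space of real $\beta\in C((0,T];X)$ with
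$$\|\beta\|_Z:=\sup_tt^{-\theta}\|\beta(t)\|_X\le1.$$
For $\beta\in Z_T$, let $\psi_\beta$ be the solution given by Proposition 9, and set $\Phi(\beta)=B[\psi_\beta]-b_0$.

By (5.5), $\psi_\beta$ is admissible with constants independent of $\beta$ and $T$. Since $|g(t)|=|v_0|$, also $|\psi_\beta(t)|^2\to|v_0|^2$ in $L^1$. Lemma 10(i) gives
$$\|\Phi(\beta)(t)\|_X\le Ct^{2\theta}. \tag{6.2}$$

For $\beta_1,\beta_2\in Z_T$, the difference $\psi_{\beta_1}-\psi_{\beta_2}$ tends to $0$ in $L^2$. If $\mathcal U_1$ is the propagator for $b_0+\beta_1$, it follows that
$$(\psi_{\beta_1}-\psi_{\beta_2})(t)=i\int_0^t\mathcal U_1(t,s)\,(\beta_1-\beta_2)(s)\,\psi_{\beta_2}(s)\,\frac{ds}s .$$
By (5.3), (5.5) and Lemma 4, its $H^\rho$ norm is at most
$$C\|\beta_1-\beta_2\|_Z\int_0^1s^{\theta-1}\Lambda(s)^{2k}ds\lesssim\|\beta_1-\beta_2\|_Z.$$
Lemma 10(ii) then gives
$$\|\Phi(\beta_1)-\Phi(\beta_2)\|_Z\le CT^\theta\|\beta_1-\beta_2\|_Z .$$

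Choose $T$ with $CT^\theta\le1/2$. This choice is uniform on bounded sets of data. Then $\Phi$ is a contraction of $Z_T$. For its fixed point $\beta$, the function $\psi=\psi_\beta$ solves (2.1) on $(0,T]$. It satisfies (5.5) and (5.6), hence (2.3).

### 6.2 Continuous dependence

Consider a convergent sequence of data, indexed by $n$, with a common $T$. Then $b_{0,n}\to b_0$ in $X$, and $V_n\to V$ in $H^2$ locally uniformly for $t>0$.

We first claim that, if $\beta_n\to\beta$ in $Z_T$, the corresponding linear solutions satisfy
$$\psi_n\to\psi\quad\text{in }C([s,T];H^\rho)\quad\text{for every }s>0. \tag{6.3}$$
Indeed, (5.3), (5.5) and (5.6) give
$$\sup_{r\le t\le T}\|\psi_n(t)-\mathcal U_n(t,r)g_n(r)\|_{H^\rho}\lesssim\mathcal E_n(r),$$
and likewise for the limiting data. The right side tends to $0$ as $r\to0$, uniformly in $n$. For fixed $r$, Gronwall's inequality gives $\mathcal U_n(\cdot,r)g_n(r)\to\mathcal U(\cdot,r)g(r)$ in $C([r,T];H^\rho)$. This proves (6.3).

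Now let $\beta$ be the fixed point for the limiting data. Apply (6.3) to the constant sequence $\beta$. By (3.5) and dominated convergence, $\Phi_n(\beta)\to\Phi(\beta)$ in $C([s,T];X)$ for each $s>0$. By (6.2), the convergence holds in $Z_T$. The fixed points $\beta_n$ therefore satisfy
$$\|\beta_n-\beta\|_Z\le2\|\Phi_n(\beta)-\Phi(\beta)\|_Z\to0.$$
So (6.3) holds for the nonlinear solutions. Using (5.6) near $t=0$, we conclude that $v_n\to v$ in $L^\infty((0,T];H^\rho)$.

### 6.3 The converse and uniqueness

Let $\psi$ solve (2.1) near $0$, with $\|\psi(t)\|_{H^\rho}=O(t^{-\varepsilon})$. By (5.3), this bound holds for every solution satisfying (2.3).

By Lemma 10(i), $B[\psi]=b_*+\beta$ with $\beta\in Z_T$ for small $T$. So $\psi$ solves (5.1), and (5.3) gives $\|\psi(t)\|_{H^\rho}\lesssim\Lambda(t)^k$. Put $f(t)=e^{-i(\ln t)b_*}\psi(t)$. Lemma 8 gives $\|f(t)-f(s)\|_2\lesssim t^\theta$ for $t/2\le s\le t$. Hence there is $v_0\in L^2$ with
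$$\|f(t)-v_0\|_2\lesssim t^\theta.$$

For large $N$, use this at $t=t_N$. Then apply Lemma 7, first to the phase flow on $[t_N,1]$ and next to $\psi$ on $[t_N,T]$:
$$\begin{aligned}\|Q_N^0v_0\|_2&\le\|Q_N^0f(t_N)\|_2+CN^{-\mu}\\&\le\|Q_N^0\psi(t_N)\|_2+CN^{-\mu}(\ln2N)^{k+1}\\&\le\|Q_N^0\psi(T)\|_2+CN^{-\mu}(\ln2N)^{k+1}.\end{aligned}$$
By (3.6), $v_0\in H^\rho$. Lemma 10(i) now gives $b_*=B[v_0]$, and Proposition 9 gives $\psi=\psi_\beta$. So $\beta$ is a fixed point of $\Phi$. After shrinking $T$, $\psi$ is therefore the solution of Section 6.1 with datum $v_0$.

Finally, suppose that two solutions from Section 6.1, with data $v_{0,1}$ and $v_{0,2}$, have difference tending to $0$ in $L^2$. Then $g_1-g_2\to0$ in $L^2$. Taking moduli gives $|v_{0,1}|=|v_{0,2}|$. The two phases are then equal, so $v_{0,1}=v_{0,2}$. The same argument shows that, if $\psi$ satisfies (2.3) with a prescribed datum, that datum equals the $v_0$ found above. Here we use that (2.3) implies $\psi-g\to0$ in $L^2$, by Step 3 of Proposition 9.

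## 7. Globalization and proof of Theorem 1

The field $B[\psi](t)$ depends only on $\psi|_{(0,t]}$. By (3.5) and Lemma 4, equation (2.1) for $t\ge T$ is a Volterra equation in $H^\rho$ with a locally Lipschitz nonlinearity. Picard iteration extends $\psi$ uniquely to a maximal interval $(0,T^*)$. If $T^*<\infty$, the $H^\rho$ norm is unbounded near $T^*$.

We now prove a priori bounds. They are uniform on bounded sets of data and may depend on $T$.

**Wave energy.** We combine mass conservation with Strichartz estimates, following the idea of [9]. Put
$$G(t)=\int_0^ts^{-1/2}\|\psi(s)\|_4^2\,ds.$$
For $t\le T$ we have $\|W(t)\|_\infty\lesssim t^{-1}$, by Lemma 5 and (6.2). Hence $\|\psi\|_{L^q([t/2,t];L^{3/a})}\lesssim1$, where $2/q=3/2-a$. Hölder's and Sobolev's inequalities give $\|\psi\|_4^2\lesssim\|\psi\|_{H^a}\|\psi\|_{3/a}$. Summing over dyadic intervals,
$$G(t)\lesssim t^{a/2-1/4}\Lambda(t)^k\qquad(t\le T). \tag{7.1}$$
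By Strichartz, $G$ is finite on all of $(0,T^*)$. From (2.2), Sobolev's inequality and conservation of the energy of $A_0$,
$$\|W(t)\|_6+\|\nabla W(t)\|_2\lesssim t^{-3/2}(1+G(t)). \tag{7.2}$$

Divide $[T,t]$ into at most $1+\int_T^t\|W\|_6^{4/3}$ intervals on which $\|W\|_{L^{4/3}L^6}\le1$. On each, mass conservation gives $\|W\psi\|_{L^{4/3}L^{3/2}}\lesssim1$, so $\|\psi\|_{L^{8/3}L^4}\lesssim1$. Since $s^{-1/2}\in L^4(T,\infty)$,
$$G(t)^{4/3}\lesssim1+\int_T^t\|\psi\|_4^{8/3}ds\lesssim1+\int_T^ts^{-2}(1+G(s))^{4/3}ds .$$
Gronwall's inequality gives $G\lesssim1$ on $(0,T^*)$.

**Sobolev norms.** Let $s\le\rho$, and suppose that
$$\|\langle D\rangle^s(W\psi)(t)\|_{3/2}\lesssim t^{-1}\|\psi(t)\|_{H^s}\qquad(T\le t<T^*). \tag{7.3}$$
Strichartz then gives
$$\|\psi(t)\|_{H^s}^{4/3}\lesssim1+\int_T^tr^{-4/3}\|\psi(r)\|_{H^s}^{4/3}dr,$$
so $\psi$ is bounded in $H^s$ on $[T,T^*)$.

By (7.2), multiplication by $W(t)$ maps $L^2\to L^{3/2}$ and $H^1\to W^{1,3/2}$ with norm $O(t^{-3/2})$. Interpolation proves (7.3) for $0\le s\le\min(1,\rho)$.

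Now let $1<s\le\rho$, and suppose $\psi$ is bounded on $[T,T^*)$ in $H^{s'}$, where $s'=\max(1,s-\frac12)$. The Leibniz rule gives
$$\|\omega^{s-1}|\psi|^2\|_2\lesssim\|\omega^{s-1}\psi\|_3\|\psi\|_6\lesssim\|\psi\|_{H^{s'}}^2.$$
By (2.2) and (5.5), $\|B[\psi](t)\|_{\dot H^s}\lesssim1$ for $t\ge T$. Also $\|V(t)\|_{\dot H^s}\lesssim t^{-1/2-s}$. Then (7.3) follows from
$$\|\omega^s(W\psi)\|_{3/2}\lesssim\|W\|_6\|\omega^s\psi\|_2+\|\omega^sW\|_2\|\psi\|_6 .$$
After finitely many steps we reach $s=\rho$. Hence $T^*=\infty$, and (7.3) gives
$$\|U(-t')\psi(t')-U(-t)\psi(t)\|_{H^\rho}\lesssim t^{-1/4}\qquad(T\le t\le t'). \tag{7.4}$$

**Conclusion.** Return to the original variables. By (7.4), $\tilde u$ extends continuously in $FH^\rho$ to time $0$. A change of variables gives
$$\int_{1/t}^\infty\||u(s)|^2\|_2\,ds=G(t).$$
Thus $|u|^2\in L^1((0,\infty);L^2)$, and the assertions about $A$ follow from (1.2). Together with Sections 6.1 and 6.3 and the uniqueness of the continuation, this proves (a) and (c).

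For (b), Section 6.2 gives continuous dependence on $(0,T]$. Estimate (3.5) and Gronwall's inequality extend it to each bounded interval $[T,T']$. The uniform bound (7.4) then gives uniform convergence of $U(-t)\psi_n(t)$ on $[T,\infty)$. ∎

## 8. Sharpness: proof of Theorem 2

Let $\psi$ be the solution for $\rho=1$. By uniqueness it is the solution for every $\rho\in(1/2,3/2)$, and it is the only candidate for $\rho\ge3/2$. With $b_0=B[v_0]$ and $g=e^{i(\ln t)b_0}v_0$, we know that as $t\to0$,
$$\|\psi-g\|_{H^1}\to0,\qquad\|g\|_{H^1}+\|\psi\|_{H^1}+\|B[\psi]\psi\|_{H^1}\lesssim\Lambda^k. \tag{8.1}$$

**The potential.** By (4.1), $V(t)$ is supported in a shell $\Sigma_t=\{||y|-1|\le C_0t\}$, and
$$|V|+|t\partial_tV|+|t\nabla V|\lesssim t^{-1}.$$
With (2.4), this gives $\|V(t)f\|_2\lesssim t^{-1/2}\|f\|_{H^1}$ for small $t$. By the Riemann–Lebesgue lemma,
$$t\|V(t)\|_2^2=\|A_0(1/t)\|_2^2\to\tfrac12\big(\|A_+\|_2^2+\|\omega^{-1}\dot A_+\|_2^2\big)>0.$$
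Since $|g|=|v_0|$ is bounded below near $S^2$, we get $\|V(t)g(t)\|_2\gtrsim t^{-1/2}$ for small $t$.

**A time average.** Let $0<\eta<1$. Choose $0\le\chi\in C_c^\infty(1,1+\eta)$ with $\int\chi=1$. For small $\tau$, write $\langle f\rangle=\int\chi(r)f(r\tau)\,dr$, and put $F=\langle Vg\rangle$.

Since $|\partial_t(Vg)|\lesssim t^{-2}1_{\Sigma_t}$, we have $\|F-V(\tau)g(\tau)\|_2\le C\eta\tau^{-1/2}$, with $C$ independent of $\eta$. Fixing $\eta$ small, we obtain
$$\|F\|_2\gtrsim\tau^{-1/2},\qquad\|\nabla F\|_2\lesssim\tau^{-3/2},\qquad|F|\lesssim\tau^{-1}1_{\Sigma_{2\tau}}.$$
The last bound gives $\|P_{\le M}F\|_1\lesssim1$. It also gives $\|P_{\le M}F\|_\infty\lesssim M$, because a sphere meets a ball of radius $r$ in area $O(r^2)$. Hence $\|P_{\le M}F\|_2\lesssim M^{1/2}$.

Let $\Pi$ be the Fourier projection onto $\{\nu/\tau\le|\xi|\le1/(\nu\tau)\}$. For a sufficiently small fixed $\nu>0$, the low- and high-frequency bounds above imply $\|\Pi F\|_2\gtrsim\tau^{-1/2}$.

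**The equation.** Averaging (2.1) gives
$$\tfrac12\Delta\langle\psi\rangle=-F-\langle V(\psi-g)\rangle-\langle i\partial_t\psi+t^{-1}B[\psi]\psi\rangle .$$
By (8.1), the second term on the right is $o(\tau^{-1/2})$ in $L^2$. After integrating by parts in time, the third is $O(\tau^{-1}\Lambda(\tau)^k)$ in $H^1$. Its image under $\Pi$ is thus $O(\Lambda(\tau)^k)$ in $L^2$. Therefore $\|\Pi\Delta\langle\psi\rangle\|_2\gtrsim\tau^{-1/2}$. So for each small $\tau$ there is $t'\in[\tau,2\tau]$ with
$$\|\Pi\psi(t')\|_2\gtrsim\tau^{3/2}. \tag{8.2}$$
This gives $\|\psi(t')\|_{H^s}\gtrsim\tau^{3/2-s}$, which is the growth assertion.

Suppose finally that (2.3) holds in $H^{3/2}$. Lemmas 3 and 4, and the phase-flow part of Lemma 7, do not involve $V$. We may therefore use them with the parameters for $\rho=3/2$. Take $N=1/\tau$ dyadic. Since $U(-t')\psi(t')=e^{i(\ln t')b_0}v(t')$,
$$N^{3/2}\|Q_N^0\psi(t')\|_2\le N^{3/2}\|Q_N^0v_0\|_2+C\|v(t')-v_0\|_{H^{3/2}}+CN^{-\delta}(\ln2N)^{k+1}\to0 .$$
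The symbol of $Q_N^0$ is bounded below on $|\xi|\ge\nu N$, so this contradicts (8.2). Convergence in $H^\rho$ for $\rho>3/2$ would imply convergence in $H^{3/2}$, so it is impossible too. ∎

**Remark (the lower endpoint).** The bound $\|B[f]\|_\infty\lesssim\|f\|_{H^\rho}^2$ fails for $\rho=1/2$. Take $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ on $[-1,1]^3$, and set
$$f=J^{-1/2}\sum_{j=J+1}^{2J}f_j,\qquad f_j(z)=2^J\chi\big(2^Jz_1,2^Jz_2,2^j(z_3-1)\big).$$
For $i\le j$ we have $|(f_i,f_j)_{H^{1/2}}|\le\|f_i\|_{H^1}\|f_j\|_2\lesssim2^{(i-j)/2}$. Hence $\|f\|_{H^{1/2}}\lesssim1$ uniformly in $J$. If $|\zeta-e_3|\le2^{-J}$, then $f(\lambda e_3+(1-\lambda)\zeta)=2^JJ^{1/2}$ for all $\lambda\in[0,1]$. This cap has measure comparable to $4^{-J}$, so $B[f](e_3)\gtrsim J$.
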